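# Existence of curves with constrained curvature on Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a complete Riemannian $n$-manifold. We prove that any two unit tangent vectors of $M$ are joined by a curve of curvature less than $\kappa$ whenever balls grow more slowly in $M$ than in the hyperbolic space of curvature $-\kappa^2$. This rate is sharp. If $M$ is a regular covering of a closed manifold, the same conclusion holds for every $\kappa>0$, unless $M$ is contractible and Gromov hyperbolic. In the exceptional case we obtain sharp bounds on $\kappa$ and identify the extremal metrics.

**Contents.** 0. Introduction. 1. Spaces of admissible curves. 2. Volume growth. 3. Periodic manifolds. 4. Rigidity. 5. Length of the connecting curves. 6. Components of spaces of curves on tori. 7. Final remarks.

## 0. Introduction

Throughout, $M$ is a complete connected smooth Riemannian manifold of dimension $n\ge2$, with unit tangent bundle $UTM$ and universal cover $\tilde M$. A regular $C^2$ curve $\gamma$ has a *unit tangent* $\mathbf t_\gamma$, which is a path in $UTM$, and a *curvature vector* $\mathbf k_\gamma=D\mathbf t_\gamma/ds$. We say that $\gamma$ *joins* $u$ to $v$ if $\mathbf t_\gamma$ does. By a theorem of Smale [25], the components of the space of regular curves joining $u$ to $v$ correspond to the homotopy classes of paths from $u$ to $v$ in $UTM$. We call them *regular homotopy classes*.

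**(0.1) Definition.** For $\kappa>0$ and $u,v\in UTM$, let $\mathscr C_\kappa M(u,v)$ be the space of regular $C^2$ curves $\gamma\colon[0,1]\to M$ which join $u$ to $v$ and satisfy $|\mathbf k_\gamma|<\kappa$, with the $C^2$ topology. We call $M$ *$\kappa$-controllable* if this space is nonempty for all $u,v$. On an oriented surface $S$, the space $\mathscr CS_{\kappa_1}^{\kappa_2}(u,v)$ is defined in the same way, with the signed curvature constrained to $(\kappa_1,\kappa_2)$.

The topology of these spaces was first studied by Dubins [8], in the plane. Saldanha and Zühlke determined their components [20] and homotopy type [21] on complete flat surfaces. They point out in [20] that on a general surface it is an open problem to decide whether the space contains any curve at all. That problem, in every dimension, is the subject of this paper.

The answer can be negative. The hyperbolic space of curvature $-\kappa^2$ has no closed curve of curvature less than $\kappa$, and its balls have volume asymptotic to a multiple of $e^{(n-1)\kappa R}$. Our first theorem says that no counterexample grows more slowly. It makes no assumption on curvature, injectivity radius or topology.

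**Theorem A.** *Suppose that for some $o\in M$*
$$\liminf_{R\to\infty}\ e^{-(n-1)\kappa R}\operatorname{vol}B(o,R)=0 .$$
*Then $M$ is $\kappa$-controllable. If $M$ is an oriented surface $S$, then moreover $\mathscr CS_{\kappa_1}^{\kappa_2}(u,v)\ne\emptyset$ for all $u,v$ whenever $\kappa_2-\kappa_1\ge2\kappa$.*

Call $M$ *periodic* if a group acts on it freely, properly discontinuously and cocompactly by isometries. Periodic manifolds typically grow exponentially, and then Theorem A says nothing about small $\kappa$. However, only a very special kind of exponential growth is an obstruction.

**Theorem B.** *A periodic manifold is $\kappa$-controllable for every $\kappa>0$, unless it is both contractible and Gromov hyperbolic. Conversely, a contractible, Gromov hyperbolic periodic manifold without conjugate points is not $\kappa$-controllable for small $\kappa$.*

In the exceptional case, failure of $\kappa$-controllability has some of the consequences of the curvature bound $\sec\le-\kappa^2$. Write $h(M)=\limsup_{R\to\infty}R^{-1}\log\operatorname{vol}B(o,R)$ for the volume entropy.

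**Theorem C.** *Let $M$ be periodic and not $\kappa$-controllable.*

*(a) Every compact smooth domain $\Omega\subset M$ satisfies $\operatorname{vol}\partial\Omega\ge(n-1)\kappa\operatorname{vol}\Omega$.*

*(b) We have $h(M)\ge(n-1)\kappa$, with equality if and only if $M$ is the hyperbolic space of curvature $-\kappa^2$.*

*(c) If $M$ is the universal cover of a closed surface $S$, then $\kappa^2\operatorname{Area}(S)+2\pi\chi(S)\le0$, with equality if and only if $S$ has constant curvature $-\kappa^2$.*

Applied to universal covers, these results show that the existence part of Smale's theorem usually survives a curvature constraint.

**(0.2) Corollary.** *Let $M$ be closed, $\kappa>0$ and $u,v\in UTM$. Every regular homotopy class of curves joining $u$ to $v$ meets $\mathscr C_\kappa M(u,v)$ in each of the following cases:*

*(i) $M$ is not aspherical, or $\pi_1M$ is not word-hyperbolic.*

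*(ii) $\operatorname{Ric}\ge-(n-1)\kappa^2$, and $M$ does not have constant curvature $-\kappa^2$.*

*(iii) $M$ is a surface and $\kappa^2\operatorname{Area}(M)+2\pi\chi(M)>0$.*

### Outline of the sections

In §1 we collect the elementary properties of the relation "$u$ can be joined to $v$".

In §2 we take a set $A\subset UTM$ which constrained curves cannot leave, and integrate the vectors of $A$ over each fiber. This gives a bounded vector field $W$ on $M$ with $\operatorname{div}W\ge(n-1)\kappa|W|$, from which Theorem A follows.

In §3 controllability of a periodic manifold is reduced to the existence of one curve joining some $w$ to $-w$. Such a curve is built from a geodesic of a conformally modified metric. The geodesic comes from Morse theory if $M$ is not contractible, and from minimization if $M$ is not hyperbolic. Theorem C is proved in §4.

Two complements follow. In §5 we show that on a closed manifold the connecting curve can be taken of length $O(1/\kappa)$, which is the optimal order. In §6 we show that the finiteness of the number of components in a regular homotopy class, proved in [20], characterizes flat metrics on the torus.

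### Related work

The case of finite volume is a lemma in Weinstein's thesis [27]; see [1] for an account. Saldanha and Zühlke [22] proved nonemptiness on compact surfaces for arbitrary intervals, and also treated the hyperbolic plane.

Chitour and Sigalotti [6] proved $\kappa$-controllability for all $\kappa$ on surfaces which are compact, or asymptotically flat, or of bounded nonnegative curvature outside a compact set. These cases are contained in (2.3), which removes the boundedness hypothesis and holds in every dimension. In [24] the same authors characterized this property among nonpositively curved surfaces whose curvature is bounded or uniformly negative. We know of no earlier result of the generality of Theorems A–C.

Several ideas have precedents:

- Flux across the boundary of a reachable set is used by Burago, Ivanov and Novikov [5] for incompressible flows in $\mathbb R^n$.
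- The link between almost geodesic loops and hyperbolicity goes back to Gromov [11], and exponential rescalings of a metric to Floyd [9].
- For $\sec\le-\kappa^2$, Theorem C(a) is Yau's inequality [28].
- The passage to a Busemann function in the proof of C(b) is in the spirit of Ledrappier and Wang [15].
- The conformal averaging in the proof of C(c) is Katok's [14], as applied to magnetic flows by Paternain [18].

## 1. Spaces of admissible curves

### Basic terminology

Fix $\kappa>0$ and $b\in\mathbb R$, with $b=0$ unless $M$ is an oriented surface. In that case $J$ denotes rotation by $\pi/2$. A smooth regular curve is *admissible* if
$$|\mathbf k_\gamma-bJ\mathbf t_\gamma|<\kappa .$$
On an oriented surface this says that the signed curvature lies in $(b-\kappa,b+\kappa)$. Any $C^2$ curve can be $C^2$-approximated by smooth ones with the same end tangents, so smoothness is no restriction. Curves are parametrized by arc-length and have positive length.

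Let $E$ be a connected covering space of $UTM$; unless stated otherwise, $E=UTM$. For $u,v\in E$, write $u\prec v$ if the unit tangent of some admissible curve lifts to a path from $u$ to $v$. If $b=0$, reversing a curve shows that $u\prec v$ is equivalent to $-v\prec-u$ in $UTM$.

**(1.1) Lemma.** *The relation $\prec$ is open and transitive. More precisely, let $\varepsilon>0$.*

*(a) If an admissible curve of length $L$ joins $u$ to $v$, then every pair near $(u,v)$ is joined by one of length less than $L+\varepsilon$.*

*(b) If admissible curves of lengths $L_1$ and $L_2$ join $u$ to $v$ and $v$ to $w$, then one of length less than $L_1+L_2+\varepsilon$ joins $u$ to $w$.*

*Proof.* In a suitable chart, a short arc is a graph $x\mapsto(x,y(x))$ with $y\in\mathbb R^{n-1}$. Its curvature vector is an affine function of $y''$, with coefficients depending smoothly on $(x,y,y')$. So admissibility is an open condition on 2-jets, of the form $y''\in\Delta(x,y,y')$ with $\Delta$ convex.

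For (a), prolong the curve slightly. Near each end, add to $y$ a small affine function multiplied by a cutoff, and move the endpoint of the $x$-interval a little. This $C^2$-small change realizes any sufficiently small change of the end tangent.

For (b), near the junction $x=0$ the concatenation is the graph of a $C^1$ function $y$ whose second derivative jumps at $0$. The segment between the two one-sided values of $y''$ has a compact convex neighborhood which lies in $\Delta$ at all 1-jets near that of the junction. Near $0$, fine mollifications of $y$ have their second derivative in this neighborhood. They converge to $y$ in $C^1$, and in $C^2$ away from $0$. Hence a sufficiently fine one can be glued to $y$ by a cutoff.

Both modifications are $C^1$-small, so they are compatible with lifting to $E$. ∎

**(1.2) Lemma.** *If $u\prec u$ for every $u\in E$, then $u\prec v$ for all $u,v\in E$.*

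*Proof.* The condition $u\prec v\prec u$ defines an equivalence relation. Its classes are open by (1.1), and $E$ is connected. ∎

**(1.3) Lemma.** *Let $b=0$. If $\tilde M$ is $\kappa$-controllable, then every regular homotopy class of curves on $M$ contains an admissible curve.*

*Proof.* We must show that any two points of the universal cover of $UTM$ are related by $\prec$. If $n\ge3$, this cover is $UT\tilde M$ and there is nothing to prove.

Let $n=2$ and $u\in UT\tilde M$. Choose admissible curves from $u$ to $-u$ and from $-u$ to $u$, and let $\alpha,\beta$ be their unit tangents. The reversed curves give paths $\alpha^*$ from $u$ to $-u$ and $\beta^*$ from $-u$ to $u$. If $\iota(w)=-w$, then in homology $\alpha^*+\beta^*=-\iota_*(\alpha+\beta)$. Since $\tilde M$ is orientable, $\iota$ is homotopic to the identity. So the loop $\alpha\beta\alpha^*\beta^*$ is null-homologous, and it is null-homotopic because $\pi_1UT\tilde M$ is cyclic. Now apply (1.1) and (1.2) on the universal cover of $UTM$. ∎

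## 2. Volume growth

### Future sets

Let $\mu$ be the Liouville measure, $d\mu=dv\,dx$. Let $X$ be the vector field on $UTM$ whose integral curves are the unit tangents of the curves with $\mathbf k=bJ\mathbf t$. It preserves $\mu$, and for $b=0$ it generates the geodesic flow. If $Z$ is a smooth vector field tangent to the fibers of $UTM$ with $|Z|<\kappa$, then the integral curves of $X+Z$ are unit tangents of admissible curves.

An open set $A\subset UTM$ is a *future set* if $u\in A$ and $u\prec v$ imply $v\in A$. By (1.1), each $I^+(u)=\{v:u\prec v\}$ is a nonempty future set.

Let $A$ be a future set, and let $\varphi_t$ be the local flow of $X+Z$, with $Z$ as above. Then $1_A\circ\varphi_t\ge1_A$ for $t\ge0$. Multiply by a smooth compactly supported $\psi\ge0$ on $UTM$, integrate, change variables and differentiate at $t=0$. This gives
$$\int_A\operatorname{div}\big(\psi\,(X+Z)\big)\,d\mu\le0 .\tag{1}$$

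Write $A_x=A\cap UT_xM$ and define
$$W(x)=\int_{A_x}v\,dv\in T_xM,\qquad P(x)=\sup_{|Z|<1}\int_{A_x}\operatorname{div}Z\,dv .$$
Here $Z$ ranges over smooth vector fields on the sphere $UT_xM$, so $P(x)$ is the perimeter of $A_x$.

Let $\omega$ be the volume of $\mathbb S^{n-2}$, with $\omega=2$ if $n=2$. Put
$$c=\frac{\omega}{n-1},\qquad h_0=(n-1)\kappa .$$
For a unit vector $\xi$, the integral of $\langle v,\xi\rangle$ over the hemisphere $\langle v,\xi\rangle>0$ equals $c$. Moreover, the field $Z=-\nabla\langle\cdot,\xi\rangle$ on the sphere has $|Z|\le1$ and $\operatorname{div}Z=(n-1)\langle v,\xi\rangle$. Hence
$$|W|\le c\qquad\text{and}\qquad(n-1)|W|\le P .\tag{2}$$

**(2.1) Proposition.** *For every future set and every compactly supported Lipschitz function $\psi\ge0$ on $M$,*
$$\kappa\int_M\psi P\ \le\ -\int_M\langle\nabla\psi,W\rangle .$$

*Proof.* By approximation and a partition of unity, we may assume that $\psi$ is smooth and supported in an open set $U$ which carries an orthonormal frame. Over $U$ the bundle is $U\times\mathbb S^{n-1}$ and $\mu$ is the product measure. Regard $\psi$ as a function on $UTM$. Then $\operatorname{div}(\psi X)=\langle\nabla\psi,v\rangle$, and (1) becomes
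$$\int_U\psi(x)\int_{A_x}\operatorname{div}Z\,dv\,dx\le-\int_U\langle\nabla\psi,W\rangle .$$

Choose a sequence $Z_1=0,Z_2,\dots$ which is $C^1$-dense among the smooth fields on $\mathbb S^{n-1}$ of norm less than $1$. Put $a_i(x)=\int_{A_x}\operatorname{div}Z_i$. These are bounded measurable functions, and $P=\sup_ia_i$.

Take $Z=\kappa\sum_{i\le m}\chi_i(x)Z_i$, where the $\chi_i\ge0$ are smooth and $\sum\chi_i\le1$. We obtain
$$\kappa\int\psi\sum_{i\le m}\chi_ia_i\le-\int\langle\nabla\psi,W\rangle .$$
By approximation in $L^1$, this remains true when the $\chi_i$ are indicator functions of disjoint measurable sets. So the sum may be replaced by $\max_{i\le m}a_i$. Let $m\to\infty$ and use monotone convergence. ∎

### Proof of Theorem A

Fix $u$, and let $A=I^+(u)$ and $r=d(o,\cdot)$. For $R>R_0>0$, let $\chi_R$ be the function of $r$ which equals $1$ for $r\le R$, equals $0$ for $r\ge R+1$, and is affine in between. Apply (2.1) to
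$$\psi=\chi_R\,e^{-h_0\max\{r-R_0,\,0\}} .$$
By (2),
$$\kappa\int_M\psi P\le\int_M|\nabla\psi|\,|W|\le\kappa\int_{r>R_0}\psi P+c\,e^{-h_0(R-R_0)}\operatorname{vol}B(o,R+1).$$
All terms are finite, so
$$\kappa\int_{r\le R_0}P\le c\,e^{-h_0(R-R_0)}\operatorname{vol}B(o,R+1).$$
The right side tends to $0$ along a sequence $R\to\infty$. Since $R_0$ is arbitrary, $P=0$ almost everywhere. The fibers are connected, so $1_A$ agrees almost everywhere with a function $f_0$ of the base point.

Let $\xi$ be a smooth compactly supported vector field on $M$, and let $\chi\ge|\xi|$ be a smooth compactly supported function. Apply (1) with $Z=0$ and $\psi=\chi\pm\langle\xi,v\rangle$. We have
$$X\psi=\langle\nabla\chi,v\rangle\pm\big(\langle\nabla_v\xi,v\rangle+b\langle\xi,Jv\rangle\big),$$
and the mean of this over a fiber is $\pm\frac1n\operatorname{div}\xi$. Thus $\int f_0\operatorname{div}\xi=0$ for all $\xi$, and $f_0$ is constant. As $A$ is open and nonempty, $f_0=1$ and $A$ is dense.

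For any $v$, the nonempty open set $\{w:w\prec v\}$ therefore meets $A$, and so $u\prec v$. Taking $b=0$ proves the first assertion. Choosing $b$ with $(b-\kappa,b+\kappa)\subset(\kappa_1,\kappa_2)$ proves the second. ∎

**(2.2) Example.** In the hyperbolic space of curvature $-\kappa^2$, the Hessian of $r$ exceeds $\kappa$ on unit vectors orthogonal to $\nabla r$. A closed curve therefore has curvature greater than $\kappa$ at a point farthest from $o$. So this space is not $\kappa$-controllable, although $e^{-h_0R}\operatorname{vol}B(o,R)$ is bounded. The hypothesis of Theorem A cannot be weakened to finiteness of the lower limit.

**(2.3) Corollary.** *If $\operatorname{Ric}\ge-(n-1)k^2$ outside a compact set and $0\le k<\kappa$, then $M$ is $\kappa$-controllable. If the bound holds everywhere, then every regular homotopy class contains a curve of curvature less than $\kappa$. On an oriented surface whose Gaussian curvature has nonnegative lower limit at infinity, every space $\mathscr CS_{\kappa_1}^{\kappa_2}(u,v)$ is nonempty.*

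*Proof.* Volume comparison gives $h(M)\le(n-1)k$, so Theorem A applies. If the bound holds everywhere, then it holds on $\tilde M$, and we use (1.3). In the last case $h(S)=0$. ∎

## 3. Periodic manifolds

From now on $b=0$. In this section $M$ is periodic, with metric $g$ and group $\Gamma$. A *U-turn* is an admissible curve which joins some $w\in UTM$ to $-w$.

**(3.1) Lemma.** *$M$ is $\kappa$-controllable if and only if it has a U-turn.*

*Proof.* Necessity is clear. Suppose that $w\prec-w$, and let $u\in UTM$. Theorem A, applied to the closed manifold $M/\Gamma$, gives a translate $w'$ of $w$ with $u\prec w'$. Then $u\prec w'\prec-w'\prec-u$. This holds for every $u$, so $u\prec-u\prec u$. Apply (1.2). ∎

Fix $\rho>0$ smaller than the injectivity radius.

**(3.2) Lemma.** *There is $\delta>0$ with the following property. Let $\sigma\colon\mathbb R\to M$ be a geodesic and $\lambda\colon[0,\rho]\to M$ an admissible curve, with $d(\lambda(0),\sigma(0))<\delta$ and $d(\lambda(\rho),\sigma(\rho))<\delta$. Then $\dot\sigma(-1)\prec\dot\lambda(0)$.*

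*Proof.* Otherwise there are counterexamples $(\sigma_j,\lambda_j)$ with $\delta\to0$. After translating by $\Gamma$ and passing to a subsequence, they converge in $C^1$ to a pair $(\sigma,\lambda)$. The curve $\lambda$ has length $\rho$ and goes from $\sigma(0)$ to $\sigma(\rho)$, so it equals $\sigma|_{[0,\rho]}$. Since $\dot\sigma(-1)\prec\dot\sigma(0)$ and $\prec$ is open, this is a contradiction. ∎

### A conformal change of metric

We shall shrink a large neighborhood of a compact set, and make it slightly cheaper to travel along a fixed geodesic leading there. A short loop which visits the shrunken region must then follow this geodesic both on the way out and on the way back.

**(3.3) Construction.** Lift two finite smooth partitions of unity from $M/\Gamma$, to obtain partitions of unity $(\chi_j)$ and $(\chi_j')$ on $M$ whose supports have diameter less than $1$ and $\delta/4$, respectively. Let $C_0$ bound both $\sum_j(|\nabla\chi_j|+|\nabla^2\chi_j|)$ and the corresponding sum for $(\chi'_j)$. Choose $a\in(0,1)$ with $2aC_0<\min\{\kappa,1\}$. These data depend only on $M$ and $\kappa$.

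Now assume that $M$ is noncompact. Let $Y\subset M$ be compact and nonempty, let $K>0$ and $D>2$, and put
$$\tau(x)=d(x,Y)-K .$$
Choose a point $p$ with $\tau(p)=D$, and a geodesic $\sigma\colon\mathbb R\to M$ with $\sigma(0)=p$ and $\sigma(D+K)\in Y$. Then $\tau(\sigma(s))=D-s$ on $[0,D+K]$. Choose $x_j\in\operatorname{supp}\chi_j$ and set
$$\alpha=\sum_j\min\{\tau(x_j)+1,\,0\}\,\chi_j .$$
Let $\beta$ be the sum of those $\chi_j'$ whose support misses $\sigma([0,D+K])$. Finally, put
$$\phi=a(\alpha+\beta),\qquad g'=e^{2\phi}g .$$

We have $-K\le\alpha\le\tau+2$, and $\alpha=0$ on $\{\tau\ge0\}$. The first two derivatives of $\alpha$ are bounded by $C_0$, because $\tau$ is 1-Lipschitz and $\sum\chi_j=1$. The same bound holds for $\beta$. Also, $0\le\beta\le1$, the function $\beta$ vanishes on $\sigma([0,D+K])$, and every point where $\beta<1$ lies within $\delta/4$ of this segment. Consequently, $g'$ is complete and has the following properties.

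(i) Every $g'$-geodesic is admissible for $g$. Indeed, its curvature vector is the normal component of $\nabla\phi$, and $|\nabla\phi|<\kappa$.

(ii) On $\{\tau\ge0\}$ we have $\phi=a\beta\ge0$ and $|\nabla\phi|,|\nabla^2\phi|<1$. So there $g'\ge g$, and the sectional curvature of $g'$ is at most $C_1^2$, for a constant $C_1$ depending only on $M$.

(iii) The segment $\sigma|_{[0,D+K]}$ has $g'$-length at most $D+\int_0^\infty e^{a(2-s)}ds\le D+e^2/a$. On $Y$ we have $e^\phi\le e^{3-aK}$.

Set $C_2=2e^2/a+3$ and $\Lambda=2D+C_2$.

**(3.4) Lemma.** *There is a value of $D$, depending only on $M$ and $\kappa$, for which the following holds for all $Y$, $K$, $p$ and $\sigma$. Suppose that a $g'$-geodesic $\gamma$ of $g'$-length at most $\Lambda$ starts at $p$, meets $\{\tau\le0\}$, and ends within $g$-distance $1$ of $p$. Then $M$ has a U-turn.*

*Proof.* Follow $\gamma$ from each of its two ends until it first meets $\{\tau\le0\}$. This gives two arcs, which do not overlap in parameter. Each has $g$-length at least $D-1$, so by (ii) each has $g'$-length at most $D+C_2+1$.

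Let $\lambda\colon[0,L]\to M$ be either arc, parametrized by $g$-arc-length and directed toward $\{\tau=0\}$. Put
$$\Theta(s)=\int_0^s\big(e^{a\beta\circ\lambda}-1\big)+\Big[s+\tau(\lambda(s))-\tau(\lambda(0))\Big].$$
Both summands are nondecreasing and vanish at $0$. Moreover, $\Theta(L)$ is the $g'$-length of $\lambda$ minus $\tau(\lambda(0))$, so $\Theta(L)\le C_2+2$. Since $L\ge D-1$, for large $D$ there is an interval $I$ of length $2\rho$ on which $\Theta$ increases by less than $\min\{a\rho,\delta/4\}$. How large $D$ must be depends only on $a$, $\rho$ and $\delta$.

The subset of $I$ where $\beta\circ\lambda=1$ has measure less than $\rho$. So there is $s$ such that $s$ and $s+\rho$ both lie in $I$ and outside this subset. Then $\lambda(s)$ and $\lambda(s+\rho)$ are within $\delta/4$ of points $\sigma(s_1)$ and $\sigma(s_2)$, with $s_1,s_2\in[0,D+K]$.

The second summand of $\Theta$ shows that $\tau(\lambda(s))-\tau(\lambda(s+\rho))$ differs from $\rho$ by less than $\delta/4$. As $\tau(\sigma(s_i))=D-s_i$, it follows that $|s_2-s_1-\rho|<3\delta/4$. Hence $\lambda(s+\rho)$ is within $\delta$ of $\sigma(s_1+\rho)$. By (3.2),
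$$w:=\dot\sigma(-2)\prec\dot\sigma(s_1-1)\prec\dot\lambda(s).$$

Applying this to both arcs, we find $t_1<t_2$ with $w\prec\mathbf t_\gamma(t_1)$ and $w\prec-\mathbf t_\gamma(t_2)$. Therefore, by (i),
$$w\prec\mathbf t_\gamma(t_1)\prec\mathbf t_\gamma(t_2)\prec-w .\qquad∎$$

### Proof of Theorem B

Suppose that $M$ is not $\kappa$-controllable for some $\kappa>0$. By Theorem A it is noncompact, and by (3.1) it has no U-turn. Fix $D$ as in (3.4). Then $\Lambda$ and $C_1$ are fixed, and for every choice of $Y$ and $K$ we have:

$(\ast)$ *A $g'$-geodesic of $g'$-length at most $\Lambda$, from $p$ to a point within $g$-distance $1$ of $p$, lies in $\{\tau>0\}$. In particular, its $g$-length is at most $\Lambda$.*

In the first two steps we are given a family of loops of $g$-length at most $\ell$, based at a point $y_0$. We then take $Y$ to be the closed ball of radius $\ell$ about $y_0$, and $K$ so large that $3\ell e^{3-aK}\le1$. We transport the loops to $p$, along $\sigma$ followed by a radius of $Y$. By (iii), the resulting loops at $p$ have $g'$-length at most $\Lambda-2$.

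*Step 1: $\pi_1M$ is finite.* Since $\tilde M$ is periodic, there is a number $m$ such that, at any base point, at most $m$ homotopy classes contain loops of $g$-length at most $\Lambda$.

If $\pi_1M$ were infinite, we could transport $m+1$ pairwise nonhomotopic loops to $p$. Each of their classes contains a $g'$-shortest loop. By $(\ast)$, all these shortest loops have $g$-length at most $\Lambda$, a contradiction.

*Step 2: $M$ is contractible.* Suppose that $\tilde M$ is not contractible. Then its reduced homology is nonzero over some field $\mathbb F$. By a theorem of Serre [23], the loop space has $H_k(\Omega\tilde M;\mathbb F)\ne0$ for infinitely many $k$. (Otherwise the top corner of the spectral sequence of the path fibration would survive.)

Choose such a $k>(n-1)C_1\Lambda/\pi$. Since $\Omega\tilde M$ is a component of $\Omega M$, some nonzero class in $H_k(\Omega M;\mathbb F)$ is carried by a compact family of piecewise smooth loops of bounded length. Transport this family to $p$.

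By Sard's theorem there is a point $q$, within distance $1$ of $p$ in both metrics, which is not conjugate to $p$ along any $g'$-geodesic. Append a shortest $g'$-path from $p$ to $q$ to each loop. All these operations are homotopy equivalences of path spaces. So we get a nonzero class of degree $k$ in the space of paths from $p$ to $q$, carried by paths of $g'$-length at most $\Lambda-1$.

By Morse theory [17, Theorem 16.3], there is a $g'$-geodesic from $p$ to $q$ of index $k$ and $g'$-length at most $\Lambda$. By $(\ast)$ and (ii), the sectional curvature along it is at most $C_1^2$. The Morse–Schoenberg comparison theorem then bounds its index by $(n-1)C_1\Lambda/\pi<k$, a contradiction.

Thus $\tilde M$ is contractible. A nontrivial finite group cannot act freely on a contractible manifold, so Step 1 gives $M=\tilde M$.

*Step 3: $M$ is Gromov hyperbolic.* We use the following theorem of Bonk [4]. In a geodesic metric space, call a path an *$R$-detour* if some minimizing segment between its endpoints contains a point at distance at least $R$ from the path. Let $G(R)$ be the infimum of the lengths of $R$-detours. Then the space is Gromov hyperbolic if and only if $G(R)/R\to\infty$.

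Suppose that $M$ is not hyperbolic. Then there is $C_3$ such that, for arbitrarily large $R$, there is a loop $\eta$ of length at most $C_3R$ of the following form. It consists of a minimizing segment through a point $z$, closed up by a path which stays outside the open ball $B(z,R)$. Let $Y$ be the image of $\eta$, and let $U=\{x:d(x,Y)<R/8\}$.

We claim that $\eta$ is not null-homotopic in $U$. Let $z_0$ be the initial point of the segment, and put $f=d(z_0,\cdot)-d(z_0,z)$. On the segment, $f$ is the signed distance from $z$. Define $F\colon U\to\mathbb R/\frac R2\mathbb Z$ by
$$F(x)=\begin{cases}\max\{-R/4,\ \min\{f(x),R/4\}\}&\text{if }d(x,z)\le3R/4,\\ R/4&\text{otherwise.}\end{cases}$$
A point $x\in U$ with $d(x,z)=3R/4$ is within $R/8$ of a point of $Y$ whose distance from $z$ lies in $(5R/8,7R/8)$. That point belongs to the segment, so $|f(x)|>R/2$. Hence $F$ is continuous. It has degree one on $\eta$, which proves the claim.

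Since $M$ is simply connected and periodic, there is $\Lambda'\ge\Lambda$ such that every loop of $g$-length at most $\Lambda$ can be contracted within distance $\Lambda'$ of its base point. Take $K=R/16$, so that $U=\{\tau<R/16\}$. Take $R$ so large that
$$R/16>D+\Lambda'\qquad\text{and}\qquad C_3R\,e^{3-aR/16}\le1 .$$

Consider the loop at $p$ which runs along $\sigma$ to $Y$, goes around $\eta$, and returns along $\sigma$. It is essential in $U$, and its $g'$-length is at most $\Lambda$ by (iii). By (ii), all loops at $p$ of $g'$-length at most $\Lambda$ lie in the compact subset $\{\tau\le D+\Lambda\}$ of $U$. So the class of our loop in $\pi_1(U,p)$ has a $g'$-shortest representative, and this is a $g'$-geodesic. By $(\ast)$ its $g$-length is at most $\Lambda$. It therefore contracts in $U$, a contradiction.

*The converse.* Let $M$ be contractible, hyperbolic and without conjugate points. Then all its geodesics minimize. By the local-to-global principle [7, Chapter 3], there is $T$ with the following property: if every subarc of a curve, of length $s\le T$, has endpoints at distance at least $s-1$, then the curve is a quasi-geodesic with uniform constants.

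For small $\kappa$, every admissible curve satisfies this condition. Otherwise, translates of offending subarcs would subconverge, as $\kappa\to0$, to a geodesic which does not minimize. Thus admissible curves with equal endpoints have bounded length. This rules out $u\prec u$, since such a curve could be iterated. ∎

## 4. Rigidity

In this section $M$ is periodic and not $\kappa$-controllable. By (3.1), it has no U-turn.

**(4.1) Lemma.** *There is a future set $A$ such that $A\cap(-A)=\emptyset$ and $A\cup(-A)$ has full measure.*

*Proof.* If $B$ is a future set, $y\prec w$ and $w\in-B$, then $y\in-B$. Also, $I^+(w)$ is always disjoint from $-I^+(w)$, because $w\prec y$ and $w\prec-y$ would give $w\prec y\prec-w$.

Let $(w_j)$ be a dense sequence in $UTM$, and let $A_0=\emptyset$. Set $A_j=A_{j-1}$ if $w_j\in-A_{j-1}$, and $A_j=A_{j-1}\cup I^+(w_j)$ otherwise. By the preceding remarks and induction, $A_j\cap(-A_j)=\emptyset$. So $A=\bigcup A_j$ is a future set disjoint from $-A$.

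Suppose that $y\notin-A$ and $y\prec z$. The nonempty open set $\{w:y\prec w\prec z\}$ contains some $w_j$, and $w_j\notin-A$. Hence $z\in I^+(w_j)\subset A$. It follows that an orbit of the geodesic flow spends at most one instant outside $A\cup(-A)$. By Fubini's theorem and the invariance of $\mu$, the complement of this set is null. ∎

Fix such an $A$. For almost every $x$, the set $A_x$ has half the measure of the sphere, so $P(x)\ge\omega$ by the isoperimetric inequality on the sphere. Note that $\kappa\omega=ch_0$. By (2.1), the distribution
$$\nu=\operatorname{div}W-ch_0$$
is nonnegative, and hence is a Radon measure.

### Proof of Theorem C

(a) For Lipschitz $\psi\ge0$ with compact support, $ch_0\int\psi\le-\int\langle\nabla\psi,W\rangle\le c\int|\nabla\psi|$. Let $\psi$ approximate the indicator function of $\Omega$.

(b) Let $r=d(o,\cdot)$ and $\epsilon=c-\langle W,\nabla r\rangle$. Then $\epsilon\ge0$ by (2). For $s>h(M)$, test $\nu$ against $\chi_Re^{-sr}$, with $\chi_R$ as in §2, and let $R\to\infty$. We get
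$$\int e^{-sr}d\nu+s\int e^{-sr}\epsilon=c\,(s-h_0)\int e^{-sr}.\tag{3}$$
The left side is nonnegative, so $h(M)\ge h_0$. Hyperbolic space of curvature $-\kappa^2$ gives equality.

Conversely, assume that $h(M)=h_0$, and put $\nu'=\nu+h_0\epsilon\,dx$. Let $v_j$ be the largest volume of a ball of radius $j$. By Fubini's theorem and (3),
$$\int e^{-sr(x)}\,\nu'(B(x,j))\,dx\le e^{sj}v_j\int e^{-sr}d\nu'\le e^{sj}v_j\,c\,(s-h_0)\int e^{-sr}.$$
Taking $s$ close to $h_0$, we find a point $x_j$ with $\nu'(B(x_j,j))<1/j$.

Translate the whole configuration by an element of $\Gamma$ so that $x_j$ lies in a fixed compact set. Denote the translated data by $A^j$, $W_j$, $\epsilon_j$ and $o_j$, and put $r_j=d(\cdot,o_j)-d(x_j,o_j)$. Along a subsequence, $r_j$ converges locally uniformly to a 1-Lipschitz function $\zeta$, and $1_{A^j}$ converges weak-$*$ to a function $f$ with $0\le f\le1$.

By (2) we have $|W_j-c\nabla r_j|^2\le2c\,\epsilon_j$, which tends to $0$ in $L^1_{\rm loc}$. Also, $\operatorname{div}W_j\to ch_0$ as distributions. Therefore
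$$\int_{UT_xM}f(v)\,v\,dv=c\,\nabla\zeta(x)\quad\text{a.e.},\qquad\Delta\zeta=h_0 .\tag{4}$$
By elliptic regularity, $\zeta$ is smooth.

In particular, $\zeta$ is not the distance from a point plus a constant, so $o_j$ tends to infinity. Limits of minimizing segments from any given point to $o_j$ are then rays along which $\zeta$ decreases at unit rate. Hence $|\nabla\zeta|=1$ everywhere.

Put $F(v)=\langle v,\nabla\zeta\rangle$. By (4), the integral of $fF$ over almost every fiber equals $c$, its largest possible value. This forces $f=1_{\{F>0\}}$ almost everywhere. Inequality (1) passes to weak-$*$ limits, so it holds for the smooth domain $\{F>0\}$. By the divergence theorem,
$$(X+Z)F\ge0\quad\text{on }\{F=0\},$$
for every smooth fiberwise field $Z$ with $|Z|<\kappa$.

Let $Z$ be $-\kappa'$ times the fiberwise gradient of $F$, and let $\kappa'$ increase to $\kappa$. Since $XF=\nabla^2\zeta(v,v)$, we obtain $\nabla^2\zeta(v,v)\ge\kappa$ for every unit vector $v\perp\nabla\zeta$. But $\nabla^2\zeta(\nabla\zeta,\cdot)=0$, and the trace of $\nabla^2\zeta$ is $(n-1)\kappa$. So
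$$\nabla^2\zeta=\kappa\,(g-d\zeta^2).$$

The gradient flow of $\zeta$ now identifies $M$ with $\mathbb R\times\Sigma$, carrying the metric $dt^2+e^{2\kappa t}g_\Sigma$. Planes containing $\partial_t$ have curvature $-\kappa^2$. A plane tangent to $\{t\}\times\Sigma$ has curvature $e^{-2\kappa t}K_\Sigma-\kappa^2$, where $K_\Sigma$ is its curvature in $\Sigma$. The curvature of $M$ is bounded, so letting $t\to-\infty$ shows that $\Sigma$ is flat. Thus $M$ has constant curvature $-\kappa^2$, and it is simply connected by Theorem B.

(c) By Theorem B, $\chi(S)<0$. Write $g=e^{2\theta}g_0$, where $g_0$ has curvature $-1$ and area element $dA_0$. Apply (a) to the $g_0$-disk of radius $R$ centered at $x\in\tilde S$, and integrate over $x$ in a fundamental domain. The geodesic flow of $g_0$ preserves its Liouville measure, so the result is
$$\kappa\cdot2\pi(\cosh R-1)\int_Se^{2\theta}dA_0\ \le\ 2\pi\sinh R\int_Se^{\theta}dA_0 .$$
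Let $R\to\infty$. The Cauchy–Schwarz inequality and the Gauss–Bonnet theorem give
$$\kappa\operatorname{Area}(S)\le\int_Se^\theta dA_0\le\big(2\pi|\chi(S)|\operatorname{Area}(S)\big)^{1/2}.$$
This is the stated inequality. Equality forces $\theta$ to be constant, and the curvature is then $2\pi\chi(S)/\operatorname{Area}(S)=-\kappa^2$. The converse is Gauss–Bonnet. ∎

*Proof of (0.2).* By (1.3), it suffices to show that $\tilde M$ is $\kappa$-controllable. In case (i) this follows from Theorem B, since $\tilde M$ is quasi-isometric to $\pi_1M$. In case (ii), Bishop's inequality gives $h(\tilde M)\le(n-1)\kappa$, and Theorem C(b) applies. Case (iii) follows from Theorem C(c). ∎

## 5. Length of the connecting curves

**(5.1) Theorem.** *For every closed $M$ there is a constant $C$ such that $\mathscr C_\kappa M(u,v)$ contains a curve of length at most $C/\kappa$, for all $u,v\in UTM$ and all $\kappa\in(0,1]$.*

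The order is optimal: on a flat torus, a U-turn has length greater than $\pi/\kappa$.

*Proof.* Normalize $\mu$ to have total mass $1$. Put $V_0=X$. Choose smooth fiberwise vector fields $V_1,\dots,V_l$ of norm less than $1$ which span the tangent spaces to the fibers. The fields $V_i$ and the brackets $[X,V_i]$ span every tangent space of $UTM$.

We use the isoperimetric inequality for bracket-generating vector fields on a closed connected manifold ([12, §2.3], [10]). It provides $Q>1$ and $C'$ such that every measurable set $B$ satisfies
$$\min\{\mu(B),1-\mu(B)\}^{1-1/Q}\le C'\sum_{i=0}^l\ \sup_{|\psi|\le1}\int_B\operatorname{div}(\psi V_i)\,d\mu ,\tag{5}$$
where $\psi$ ranges over smooth functions.

Let $B_t$ be the set of vectors to which $u$ is joined by an admissible curve of length less than $t$. For $t>0$ it is open and nonempty. Put $m(t)=\mu(B_t)$.

Let $V$ be $X$ or one of the fields $X\pm\kappa V_i$, and let $\varphi_s$ be its flow. By (1.1), $\varphi_s(B_t)\subset B_{t+s}$. So for $0\le\psi\le1$,
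$$\int\psi\,\big(1_{B_t}-1_{B_t}\circ\varphi_s\big)\,d\mu\le\mu\big(\varphi_{-s}(B_{t+s}\smallsetminus B_t)\big)\le(1+O(s))\big(m(t+s)-m(t)\big).$$
Wherever the monotone function $m$ is differentiable, it follows that $\int_{B_t}\operatorname{div}(\psi V)\le m'(t)$.

Take $V=X$ and use both $\psi$ and $1-\psi$. This gives $\big|\int_{B_t}\operatorname{div}(\psi X)\big|\le m'(t)$. The other choices of $V$ then give $\kappa\big|\int_{B_t}\operatorname{div}(\psi V_i)\big|\le2m'(t)$. Any $\psi$ with $|\psi|\le1$ is the difference of $(1+\psi)/2$ and $(1-\psi)/2$. So the right side of (5), for $B=B_t$, is at most $C''m'(t)/\kappa$, with $C''$ depending only on $M$.

As long as $m\le\frac12$, we therefore have $(m^{1/Q})'\ge\kappa/(C''Q)$ almost everywhere. Since $m$ is nondecreasing, $m(t_0)>\frac12$ for $t_0=C''Q/\kappa$. By reversal, the set of vectors joined to $v$ by admissible curves of length less than $t_0$ also has measure greater than $\frac12$. The two sets intersect, and (1.1)(b) gives a curve of length less than $2t_0$. ∎

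## 6. Components of spaces of curves on tori

On a complete flat surface, a regular homotopy class contains at most two components of $\mathscr C_\kappa S(u,v)$ [20, §§6 and 8]. Among tori, this property characterizes the flat ones.

**(6.1) Theorem.** *Let $S$ be a Riemannian 2-torus which is not flat. Then there is $\kappa_0>0$ such that, for all $\kappa<\kappa_0$ and all $u,v\in UTS$, every regular homotopy class contains infinitely many components of $\mathscr C_\kappa S(u,v)$.*

*Proof.* The shortest closed geodesics in a primitive free homotopy class of a torus are simple and pairwise disjoint [2, §6]. By a theorem of Innami ([13]; see also [3]), if they cover the torus for every primitive class, then the metric is flat. So for some class the complement of their union has a component $G$. It is an open annulus bounded by shortest geodesics $\eta_0$ and $\eta_1$, which may coincide.

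We first find a strictly convex annulus, by a standard argument for stable minimal hypersurfaces (compare [26]). Consider normal graphs over $\eta_0$, with the normal pointing into $G$. Let $H(y)$ be the curvature of the graph of $y$, signed so that it is the first variation of length. The linearization of $H$ at $0$ is the Jacobi operator $\mathcal J$. Its first eigenvalue is simple and nonnegative, with an eigenfunction $y_1>0$. So $\mathcal J$ is invertible on $y_1^\perp$.

The implicit function theorem gives functions $y(t)=ty_1+O(t^2)$ and numbers $\lambda(t)$ with $H(y(t))=\lambda(t)y_1$. For small $t$, the derivative of the length of the graph of $y(t)$ has the sign of $\lambda(t)$. For small $t>0$ this graph lies in $G$, so it is longer than $\eta_0$. Hence $\lambda(t)>0$ for some arbitrarily small $t>0$.

Do the same at $\eta_1$, and remove from $S$ the open annulus in $G$ between the two graphs. What remains is a closed annulus $B$ whose boundary has inward curvature greater than some $\kappa_0>0$. Given $u$ and $v$, we may vary the two values of $t$ slightly, keeping $\kappa_0$, so that their base points do not lie on $\partial B$.

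Let $\kappa<\kappa_0$ and $\gamma\in\mathscr C_\kappa S(u,v)$. Let $\varrho$ be the signed distance to $\partial B$, positive outside $B$. Where $\gamma$ is tangent to $\partial B$, we have $(\varrho\circ\gamma)''>\kappa_0-\kappa>0$. So every tangency is isolated and takes place from the outside.

Let $N(\gamma)$ be the number of maximal subarcs of $\gamma$ in $B$ whose endpoints lie on different components of $\partial B$. These arcs meet $\partial B$ transversally at their ends and nowhere else, so they persist under $C^2$-small perturbations. Perturbing a tangency can only create a short arc with both ends on the same component. Thus $N$ is locally constant on $\mathscr C_\kappa S(u,v)$.

It remains to show that $N$ is unbounded on each regular homotopy class. The plane $\tilde S$ has quadratic volume growth. By Theorem A and (1.3), any two points of the universal cover of $UTS$ are related by $\prec$. A regular homotopy class corresponds to a pair of lifts $\tilde u,\tilde v$.

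The preimage of $B$ in $\tilde S$ is a union of disjoint strips, each of which separates the plane. Given $m$, choose $\tilde w$ whose base point is separated from that of $\tilde u$ by $m$ strips. Join $\tilde u$ to $\tilde w$ and then $\tilde w$ to $\tilde v$, and smooth the junction by (1.1). The result is an admissible curve in the given class with $N\ge m$. ∎

## 7. Final remarks

### What is not settled

Theorem A is optimal among criteria which depend only on volume growth, but its hypothesis is not necessary. For instance, $\mathbb H^2\times\mathbb R$ grows exponentially and is $\kappa$-controllable for all $\kappa$, by Theorem B.

We have necessary and sufficient conditions only for periodic manifolds: (3.1) in general, and Theorem B in the absence of conjugate points. We do not characterize controllability for all complete manifolds. When it fails, we do not describe the individual pairs $(u,v)$ which can be joined.

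### Two questions

Let $M$ be a closed aspherical manifold with word-hyperbolic fundamental group. Does $M$ carry a metric for which some regular homotopy class contains no curve of sufficiently small curvature? By Theorem B, any metric without conjugate points has this property, so the question concerns manifolds which admit none.

If $M$ is closed and $\tilde M$ is not $\kappa$-controllable, is $\kappa^n\operatorname{vol}(M)$ bounded by a dimensional constant times the simplicial volume of $M$? Theorem C(c) gives the sharp answer for $n=2$. For $\sec\le-\kappa^2$ this is the inequality of Gromov and Thurston [16], [19].
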